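\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\D}{D2}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[A short proof of cancellation for D2 complexes]{A short proof of the cancellation theorem for D2 complexes over groups with periodic cohomology}
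\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicholson showed that the Euler characteristic classifies finite D2 complexes over a group $G$ with $4$-periodic cohomology exactly when $\R G$ has at most two factors $\HH$. We give a short proof, in both the polarised and the unpolarised form, which does not use Swan's calculations for binary polyhedral groups. Cancellation comes from a transitive action of $Q_{4n}$ on a finite projective line when $n \le 5$. Non-cancellation comes from a positivity argument which applies to all $n \ge 6$.
\end{abstract}

\maketitle

\section{Introduction}

A connected CW-complex $X$ is a \textit{D2 complex} if $\wt X$ has no homology above degree two and $H^3(X;M)$ vanishes for every finitely generated coefficient module $M$. Wall's D2 problem \cite{Wa65} asks whether a finite D2 complex must have the homotopy type of a finite $2$-complex. Counterexamples with infinite fundamental group were announced in 2026 \cite{Op26,BBMN26}. Over a finite group, the usual approach is to classify the finite D2 complexes and then look for presentations which realise them. The groups with $4$-periodic cohomology have been the main test case \cite{Jo03,HN25}.

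A \textit{polarisation} of $X$ is an isomorphism $\pi_1(X) \cong G$, and a map is \textit{polarised} if it induces the identity on $G$. Write $m_{\HH}(G)$ for the number of simple factors of $\R G$ isomorphic to the quaternions $\HH$. The purpose of this article is to give a simpler proof of the following.

\begin{thmx}[Nicholson] \label{thm:A}
For a finite group $G$ with $4$-periodic cohomology, the following are equivalent:
\begin{enumerate}[\normalfont(i)]
\item Any two polarised finite {\normalfont D2} complexes over $G$ with the same Euler characteristic are polarised homotopy equivalent.
\item Any two finite {\normalfont D2} complexes with fundamental group $G$ and the same Euler characteristic are homotopy equivalent.
\item $m_{\HH}(G) \le 2$.
\end{enumerate}
\end{thmx}

The equivalence of (i) and (iii) is \cite[Theorem A]{Ni19}, and (ii) was added in \cite{Ni20b}. Our argument also reproves the corresponding result for modules. This is due to Swan \cite{Sw83} for binary polyhedral groups and to Nicholson \cite{Ni19,Ni24} in general.

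\begin{thmx} \label{thm:B}
Let $G$ be a finite group with periodic cohomology. If $m_{\HH}(G) \le 2$, then stably isomorphic projective $\Z G$ modules of equal rank are isomorphic. Otherwise, some stably free $\Z G$ module is not free.
\end{thmx}

The proof in \cite{Ni19} starts from Swan's calculations of projective modules over binary polyhedral groups \cite{Sw83}. It transfers them to $G$ using Milnor squares and the results on $K_1$ in \cite{MOV83}, and then examines the finiteness obstruction family by family. The simplest route that we know of in the literature uses the later result \cite[Theorem D]{Ni24}. This removes the finiteness obstruction from the implication (iii) $\Rightarrow$ (i), but it still depends on \cite{Sw83} and \cite{MOV83}.

We use none of these results, nor the mass formula, nor the list of groups with $4$-periodic cohomology. Apart from textbook facts, we need the id\`{e}lic description of locally free modules and strong approximation, which are stated in Section \ref{s:prelim}. Both already underlie the earlier proofs. We now outline the argument and its sources. \textit{Throughout, $G$ is a finite group and modules are finitely generated left modules.}

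\subsection{Reduction to algebra}

In Section \ref{s:top}, we match polarised homotopy types with the projective $\Z G$ modules in one stable class. This correspondence is due to Johnson \cite{Jo03} and Nicholson \cite{Ni19,Ni20a}, and it builds on Swan's periodic resolutions \cite{Sw60b}. Our map is the one in \cite{Ni19}. The proofs in \cite{Ni19,Ni20a} use the cancellation theory of Browning and of Hambleton--Kreck respectively. We need only the action of elementary matrices on primitive vectors in $\Z^r$.

\subsection{Cancellation for projective modules}

Let $Q_{4n}$ be the quaternion group of order $4n$. A short argument with Sylow subgroups (Proposition \ref{prop:dichotomy}) leaves two cases.

If $m_{\HH}(G) \le 2$, then $\Q G$ has at most one totally definite quaternion factor, and this factor is spanned by a group $Q_{4n}$ with $n \le 5$. In each of the four cases, $Q_{4n}$ acts transitively on the projective line over a suitable residue field. In Section \ref{s:canc}, we use this to write id\`{e}les of norm one in terms of commutators and elementary matrices. Such elements lift to elements of norm one along any surjection of orders, so no information about the rest of $\Z G$ is needed. Working at one auxiliary prime is the idea of Kneser's neighbour method \cite{Kn57}, and transitive actions of this kind are used by Parzanchevski--Sarnak \cite{PS18} to construct quantum gates.

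If $m_{\HH}(G) \ge 3$, then $G$ has a quotient $Q_{4n}$ with $n \ge 6$. In Section \ref{s:noncanc}, we write down a non-free stably free module over a quotient $\Lambda_n$ of $\Z Q_{4n}$. For $n$ odd, it is of the type studied by Swan \cite{Sw83} and Beyl--Waller \cite{BW08}. We prove that it is not free by showing that a certain non-negative element is not a sum of two non-zero non-negative elements. The trace argument for this is borrowed from the theory of universal quadratic forms (see \cite{KT23}). Finally, Proposition \ref{prop:stablyfree} shows that $\Lambda_n \otimes_{\Z G} \pi_2(X)$ is always stably free, so the finiteness obstruction never has to be computed.

\section{Preliminaries on locally free modules} \label{s:prelim}

Let $\Lambda$ be a $\Z$-order in a finite-dimensional semisimple $\Q$-algebra $A$. Put $\wh \Z = \prod_p \Z_p$, $\wh \Lambda = \Lambda \otimes \wh \Z$ and $\wh A = A \otimes \wh \Z$. We write $\nr$ for the reduced norm, taken in each simple factor, and a superscript $1$ for the units of reduced norm one. Each $\alpha \in \wh A^\times$ gives a locally free module $\Lambda\alpha = A \cap \wh\Lambda\alpha$ of rank one. Modules $P$ and $P'$ are \textit{stably isomorphic} if $P \oplus \Lambda^i \cong P' \oplus \Lambda^j$ for some $i,j \ge 0$.

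The first part of the following is due to Swan \cite{Sw60a} and the rest to Fr\"{o}hlich \cite{Fr75} (see also \cite[\S 49A]{CR87}).

\begin{thm} \label{thm:ideles}
\leavevmode
\begin{enumerate}[\normalfont(i)]
\item Projective $\Z G$ modules are locally free.
\item A locally free $\Lambda$ module of rank $r \ge 1$ is isomorphic to some $\Lambda\alpha \oplus \Lambda^{r-1}$.
\item $\Lambda\alpha \cong \Lambda\beta$ if and only if $\alpha \in \wh\Lambda^\times \beta A^\times$.
\item $\Lambda\alpha$ and $\Lambda\beta$ are stably isomorphic if and only if $\nr(\alpha) \in \nr(\wh\Lambda^\times \beta A^\times)$.
\end{enumerate}
\end{thm}

A quaternion algebra over a number field is \textit{totally definite} if all its archimedean completions are $\HH$. Parts (i) and (ii) below are strong approximation \cite[Theorem 7.12]{PR94}, and (iii) is the Hasse--Schilling norm theorem \cite[\S 14.7]{Vo21}.

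\begin{thm} \label{thm:SA}
Let $B$ be a totally definite quaternion algebra with centre $K$, and let $C$ be a finite-dimensional semisimple $\Q$-algebra with no totally definite quaternion factor.
\begin{enumerate}[\normalfont(i)]
\item $C^1$ is dense in $\wh C^1$.
\item If $B$ splits at a prime $\q$ of $K$, then $B_\q^1 B^1$ is dense in $\wh B^1$.
\item $\nr(B^\times)$ is the group $K^+$ of totally positive elements of $K$.
\end{enumerate}
\end{thm}

We will pass between an order and its quotients using the following standard lemma (compare \cite[Theorem A10]{Sw83}).

\begin{lemma} \label{lemma:lift}
Let $\Lambda \to \Gamma$ be a surjection of orders.
\begin{enumerate}[\normalfont(i)]
\item Units and idempotents of $\wh\Gamma$ lift to units and idempotents of $\wh\Lambda$.
\item Let $P$ and $L$ be locally free of rank one over $\Lambda$ and $\Gamma$ respectively. If $L$ is stably isomorphic to $\Gamma \otimes_\Lambda P$, then $L \cong \Gamma \otimes_\Lambda P'$ for some $P'$ of rank one which is stably isomorphic to $P$.
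\end{enumerate}
\end{lemma}

\begin{proof}
Units lift because each $\Lambda \otimes \Z_p$ is semilocal. If $a$ is any lift of an idempotent, then $a^{k!}$ converges in the profinite ring $\wh\Lambda$ to an idempotent lift.

For (ii), write $A = \Q\Gamma \times A'$ and $P = \Lambda(\beta,\beta')$, so that $\Gamma \otimes_\Lambda P \cong \Gamma\beta$. By Theorem \ref{thm:ideles}, $L \cong \Gamma\gamma$ for some $\gamma$ with $\nr(\gamma) = \nr(\beta)$. Take $P' = \Lambda(\gamma,\beta')$.
\end{proof}

\section{Polarised homotopy types and projective modules} \label{s:top}

Write $\D(G)$ for the set of polarised finite D2 complexes over $G$, up to polarised homotopy equivalence. In this section we prove:

\begin{thm} \label{thm:top}
Let $G$ have $4$-periodic cohomology. To each $X \in \D(G)$ one can assign an exact sequence
\begin{equation} \label{eq:P}
0 \to \Z \xrightarrow{\iota_X} P(X) \to \pi_2(X) \to 0,
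\end{equation}
with $P(X)$ projective of rank $\chi(X)$, so that $X \mapsto P(X)$ is a bijection from $\D(G)$ to the set of isomorphism classes of non-zero projective $\Z G$ modules in one stable class.
\end{thm}

Let $X \in \D(G)$ and $F_* = C_*(\wt X)$. The cocycle $\partial_3 : F_3 \to \IM(\partial_3)$ is a coboundary, so $F_2$ retracts onto $\IM(\partial_3)$ and $F_2' = F_2/\IM(\partial_3)$ is projective. The quotient map from $F_*$ to $(F_2' \to F_1 \to F_0)$ is an isomorphism on homology, and so is a chain homotopy equivalence. It follows that $F_2'$ is stably free, and that $X$ has no cohomology above degree two with any coefficients. The class $k_X \in H^3(G;\pi_2(X))$ of the exact sequence
\[ 0 \to \pi_2(X) \to F_2' \to F_1 \to F_0 \to \Z \to 0 \]
is the $k$-invariant of $X$. It is natural under polarised maps, and the pair $(\pi_2(X),k_X)$ determines the second Postnikov section of $X$ \cite{MW50}.

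\begin{lemma} \label{lemma:k}
Let $X, Y \in \D(G)$. If some isomorphism $\pi_2(X) \to \pi_2(Y)$ of $\Z G$ modules sends $k_X$ to $k_Y$, then $X$ and $Y$ are polarised homotopy equivalent.
\end{lemma}

\begin{proof}
The isomorphism is induced by a polarised map from $X$ to the second Postnikov section of $Y$. The obstructions to lifting this map to $Y$ lie in the groups $H^{i+1}(X;\pi_i(Y))$ for $i \ge 3$, which vanish. A lift is an isomorphism on $\pi_1$ and on the homology of the universal covers, so it is a homotopy equivalence.
\end{proof}

Let $\Sigma \in \Z G$ be the sum of the elements of $G$. If $P$ is projective, then $P^G = \Sigma P$, and this is a free abelian group whose rank is the rank of $P$.

\begin{lemma} \label{lemma:primitive}
If $P$ is a projective $\Z G$ module, then $\Aut(P)$ acts transitively on the primitive elements of $P^G$.
\end{lemma}

\begin{proof}
Write $P = P_1 \oplus \cdots \oplus P_r$ with each $P_i$ of rank one, so that $P_i^G \cong \Z$. Given $f : P_i^G \to P_j^G$, lift $f \circ \Sigma : P_i \to P_j^G$ through the surjection $\Sigma : P_j \to P_j^G$. The resulting map $P_i \to P_j$ extends $f$. Hence every elementary matrix acting on $P^G \cong \Z^r$ is induced by an automorphism of $P$. Together with $-1$, these matrices generate a group which is transitive on primitive vectors.
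\end{proof}

Since $G$ has $4$-periodic cohomology, we can fix a class $g \in H^4(G;\Z)$ which is invertible in the Tate cohomology ring \cite[VI.9]{Br82}. Multiplication by $g$ is a map $H^i(G;M) \to H^{i+4}(G;M)$ which is surjective for $i=0$ and bijective for $i \ge 1$.

\begin{proof}[Proof of Theorem \ref{thm:top}]
\textit{Construction.} Let $J = \pi_2(X)$. By dimension shifting, the Yoneda product with $k_X$ is an isomorphism $\Ext^i_{\Z G}(J,M) \to H^{i+3}(G;M)$ for $i \ge 1$. Define \eqref{eq:P} to be the unique extension $e_X$ with $e_X \circ k_X = g$. Its long exact sequence for $\Ext^*_{\Z G}(-,M)$ becomes, up to sign,
\[ H^0(G;M) \xrightarrow{g} H^4(G;M) \to \Ext^1_{\Z G}(P(X),M) \to H^1(G;M) \xrightarrow{g} H^5(G;M). \]
So the middle term vanishes for every $M$, and $P(X)$ is projective. Its $\Z$-rank is $\chi(\wt X) = |G|\chi(X)$. The element $\iota_X(1) \in P(X)^G$ is primitive since $J \subseteq F_2'$ is torsion-free. By uniqueness, a polarised map $X \to Y$ pulls $e_Y$ back to $e_X$. In particular, $P(X)$ is a polarised homotopy invariant, and the collapse map $X \vee S^2 \to X$ gives $P(X \vee S^2) \cong P(X) \oplus \Z G$.

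\textit{The stable class.} The complex $E_X = (P(X) \to F_2' \to F_1 \to F_0)$ has homology $\Z$ in degrees $0$ and $3$, and represents $g$. Given $X$ and $Y$, choose a chain map $f : E_X \to E_Y$ which is the identity on $H_0$. It acts on $H_3$ by an integer $d$. Using $E_X$ as the start of a projective resolution identifies $H^4(G;\Z)$ with the cokernel of
\[ \iota_X^* : \Hom_{\Z G}(P(X),\Z) \to \Hom_{\Z G}(\Z,\Z) = \Z, \]
and the classes of $E_X$ and $E_Y$ correspond to $1$ and $d$. Both classes equal $g$, so $1-d = h \circ \iota_X$ for some $h : P(X) \to \Z$. After adding $\iota_Y \circ h$ to $f_3$, we have $d=1$, and $f$ is a chain homotopy equivalence. The terms in degrees below $3$ are stably free, so $P(X)$ and $P(Y)$ are stably isomorphic.

\textit{Injectivity.} Suppose $P(X) \cong P(Y)$. By Lemma \ref{lemma:primitive}, some isomorphism sends $\iota_X(1)$ to $\iota_Y(1)$. It induces an isomorphism $\varphi : \pi_2(X) \to \pi_2(Y)$ with $\varphi^* e_Y = e_X$, and so $e_Y \circ \varphi_* k_X = g = e_Y \circ k_Y$. Composition with $e_Y$ is injective on $H^3(G;\pi_2(Y))$ because $H^3(G;P(Y)) = 0$. Hence $\varphi_* k_X = k_Y$ and Lemma \ref{lemma:k} applies.

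\textit{Surjectivity.} Let $W$ be a finite $2$-complex with fundamental group $G$, and let $P \ne 0$ be stably isomorphic to $P(W)$. After wedging spheres onto $W$, we have $P(W) \cong P \oplus \Z G^r$. By Lemma \ref{lemma:primitive}, we can arrange that $\iota_W(1) \in P$, so that $\pi_2(W) = P/\iota_W(\Z) \oplus \Z G^r$. Form $X$ by attaching $3$-cells to $W$ along a basis of $\Z G^r$. The map $\partial_3 : \Z G^r \to C_2(\wt W)$ is injective with torsion-free cokernel. It splits, since its $\Z$-dual is a surjection onto a free module. Hence $X$ is a finite D2 complex with $\pi_2(X) = P/\iota_W(\Z)$. As $e_W$ is the pullback of $e_X$, restricting it to this summand of $\pi_2(W)$ gives $P(X) \cong P$.
\end{proof}

\section{Cancellation for locally free modules} \label{s:canc}

In this section we view $Q_{4n}$ as the subgroup $\langle \zeta, j \rangle$ of $\HH^\times$, where $\zeta = e^{\pi i/n}$. Its $\Q$-span $B_n$ is a totally definite quaternion algebra over $K = \Q(\zeta+\zeta^{-1})$. Our goal is the following.

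\begin{thm} \label{thm:canc}
Let $\Lambda$ be an order in $A = B \times C$, where $C$ has no totally definite quaternion factor. Suppose that $B=0$, or that $B = B_n$ with $2 \le n \le 5$ and the image $\Gamma$ of $\Lambda$ in $B$ contains $Q_{4n}$. Then stably isomorphic locally free $\Lambda$ modules of equal rank are isomorphic.
\end{thm}

In the next three lemmas, assume that $B = B_n$. Then $\Gamma$ contains the ring of integers $R = \Z[\zeta+\zeta^{-1}]$ of $K$. Choose $\lambda \in \Gamma$ as in the table below. Its reduced norm $\varpi$ generates a prime $\q$ of $R$ with residue field $\F_q$.
\[
\begin{array}{c|c|c|c|c|c}
n & K & \lambda & \varpi & q & -(\zeta-\zeta^{-1})^2 \\ \hline
2 & \Q & 1+\zeta+j & 3 & 3 & 4 \\
3 & \Q & 1+j & 2 & 2 & 3 \\
4 & \Q(\sqrt2) & 1+\zeta+j & 3+\sqrt2 & 7 & 2 \\
5 & \Q(\sqrt5) & 1+j & 2 & 4 & (5-\sqrt5)/2
\end{array}
\]
The $R$-order with basis $1,\zeta,j,\zeta j$ has reduced discriminant $(\zeta-\zeta^{-1})^2 R$, which is prime to $\q$. This order lies in $\Gamma$, so we can identify the completion $\Gamma_\q$ with $M_2(R_\q)$. Let $\Delta \le B^\times$ be the group generated by $Q_{4n}$ and $\lambda$, and note that $\Delta \le \Gamma_\p^\times$ for every prime $\p \ne \q$.

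\begin{lemma} \label{lemma:transitive}
For every $b \in B_\q^1$, there is an element $d$ of the commutator subgroup $[\Delta,\Delta]$ such that $bd \in \SL_2(R_\q)$.
\end{lemma}

\begin{proof}
We first show that $Q_{4n}$ is transitive on the $q+1$ lines in $\F_q^2$. If $n$ is even, then every element other than $\pm1$ has a power whose square is $-1$. This power fixes no line since $q \equiv 3 \bmod 4$. So $Q_{4n}/\{\pm1\}$ acts freely, and its order is $2n = q+1$. If $n$ is odd, then $n = q+1$ is prime and $\zeta^n = -1$. Since $\zeta - \zeta^{-1}$ is invertible modulo $\q$, the image of $\zeta$ in $\SL_2(\F_q)$ is not scalar. So $\zeta$ permutes the lines as an $n$-cycle.

Let $M = R_\q^2$. As $\det(\lambda) = \varpi$, the lattice $\lambda M$ is a maximal sublattice of $M$. Maximal sublattices correspond to lines in $M/\varpi M$, so each has the form $h\lambda M$ with $h \in Q_{4n}$. The $\Delta$-orbit of $M$ is therefore closed under passing to maximal sublattices, and so it contains every sublattice of finite index in $M$. In particular it contains $\varpi M$, so it is invariant under scaling by $\varpi^{\pm1}$. Hence it contains every full lattice in $K_\q^2$.

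Choose $d \in \Delta$ with $dM = b^{-1}M$, so that $bd \in \Gamma_\q^\times$. Write $d = d_0\lambda^k h$ with $d_0 \in [\Delta,\Delta]$ and $h \in Q_{4n}$. Then $\nr(bd) = \varpi^k$ is a unit of $R_\q$, so $k=0$ and $bd_0 \in \SL_2(R_\q)$.
\end{proof}

\begin{lemma} \label{lemma:normone}
If $V$ is the image of $\wh\Lambda^1$ in $\wh B^1$, then $\wh B^1 = VB^1$.
\end{lemma}

\begin{proof}
Units of $\wh\Gamma$ lift to $\wh\Lambda$ and commutators have reduced norm one, so $V$ contains $[\wh\Gamma^\times,\wh\Gamma^\times]$. An elementary matrix in $\Gamma_\q$ has the form $1+e\gamma(1-e)$ with $e \in \wh\Gamma$ idempotent. By Lemma \ref{lemma:lift} (i), it has a lift of the same form, which is unipotent and so lies in $\wh\Lambda^1$. Elementary matrices generate $\SL_2(R_\q)$, so $V$ contains this group too.

Let $b \in B_\q^1 \le \wh B^1$, and take $d \in [\Delta,\Delta] \le B^1$ as in Lemma \ref{lemma:transitive}. The id\`{e}le $bd$ is the product of its component at $\q$, which lies in $\SL_2(R_\q)$, and the image of $d$ in $\prod_{\p \ne \q}\Gamma_\p^\times$, which lies in $[\wh\Gamma^\times,\wh\Gamma^\times]$. Hence $bd \in V$, which shows that $B_\q^1 \subseteq VB^1$. Since $V$ is an open subgroup of $\wh B^1$, Theorem \ref{thm:SA} (ii) gives $\wh B^1 = VB_\q^1B^1 = VB^1$.
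\end{proof}

\begin{lemma} \label{lemma:classnumber}
$\wh B^\times = \wh\Gamma^\times B^\times$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:normone}, it is enough to show that $\wh K^\times = \nr(\wh\Gamma^\times)\nr(B^\times)$. The three fields $K$ have narrow class number one, so $\wh K^\times = \wh R^\times K^+$. By Theorem \ref{thm:SA} (iii), it remains to check that $\nr(\Gamma_\p^\times) = R_\p^\times$ for all $\p$.

If $\p \nmid 2$, then every unit of $R_\p$ has the form $a^2+b^2 = \nr(a+bj)$ with $a,b \in R_\p$. If $\p \mid 2$ and $n$ is odd, then $\p = \q$ and the claim is clear. If $\p \mid 2$ and $n$ is even, then $\Gamma_\p$ contains the ring of integers $\Z_2[\zeta]$ of a quadratic extension of $K_\p$. The norms of its units have index at most two in $R_\p^\times$. Since $i \in \Z_2[\zeta]$, their norms down to $\Q_2$ are $1 \bmod 4$. The unit $\nr(\lambda)$ has norm $q \equiv 3 \bmod 4$, and so supplies the other coset.
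\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:canc}]
By Theorem \ref{thm:ideles} (ii), we need only consider stably isomorphic modules $\Lambda\alpha$ and $\Lambda\beta$ of rank one. We are free to move $\alpha$ and $\beta$ within their double cosets. By Lemmas \ref{lemma:classnumber} and \ref{lemma:lift} (i), we can assume that $\alpha = (1,\alpha')$. By Theorem \ref{thm:ideles} (iv), we can assume that $\nr(\beta) = \nr(\alpha)$. By Lemma \ref{lemma:normone}, multiplying $\beta$ by elements of $\wh\Lambda^1$ and $A^1$ then gives $\beta = (1,\beta')$ without changing its reduced norm. If $B=0$, only the second of these steps is needed.

The group $U = \{u \in \wh C^1 : (1,u) \in \wh\Lambda^\times\}$ is open in $\wh C^1$. So $(\alpha')^{-1}U\beta'$ is a non-empty open subset of $\wh C^1$, and it contains some $c \in C^1$ by Theorem \ref{thm:SA} (i). Thus $(1,u)\beta = \alpha(1,c)$ for some $u \in U$, and $\Lambda\alpha \cong \Lambda\beta$.
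\end{proof}

\section{Non-cancellation over quaternion groups} \label{s:noncanc}

We now write $Q_{4n} = \langle x,y \mid x^n=y^2,\ yxy^{-1}=x^{-1} \rangle$ and define $\Lambda_n = \Z Q_{4n}/(y^2+1)$. This section is devoted to the following.

\begin{thm} \label{thm:noncanc}
If $n \ge 6$, then $\Lambda_n$ has a stably free module of rank one which is not free.
\end{thm}

Fix $n \ge 6$, and put $\Lambda = \Lambda_n$ and $A = \Q\Lambda$. Then $\Lambda = S \oplus Sy$, where $S = \Z[x]/(x^n+1)$. We have $ys = \bar s y$ for $s \in S$, where $\bar x = x^{-1}$. The map
\[ \nu(s+ty) = s\bar s + t\bar t \]
is multiplicative with central values. If $n$ is odd, then $A$ has one commutative factor $\Q(y) \cong \Q(i)$, on which $x=-1$. All other simple factors of $A$ are quaternion algebras with reduced norm $\nu$. In particular, $\nu = 1$ on $\wh A^1$. Define
\[ w = \begin{cases} -x & \text{if $n$ is odd,} \\ x & \text{if } n \equiv 2 \bmod 4, \\ x^2 & \text{if } n \equiv 0 \bmod 4. \end{cases} \]
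We regard elements of $\Q S$ as functions on the complex roots $z$ of $x^n+1$. If $n$ is odd, then $w^n = 1$. If $n$ is even, then an even power of $w$ equals $-1$. So $w(z) \ne -1$ for all $z$, and also $w(z) \ne 1$ when $n$ is even.

\begin{lemma} \label{lemma:positive}
Let $\alpha \in \wh A^1$ satisfy $(1-w)\alpha \in \wh\Lambda$. If $u \in \wh\Lambda^\times$ and $u\alpha \in A^\times$, then $(1-w)u\alpha$ lies in $S$ or in $Sy$.
\end{lemma}

\begin{proof}
The element $\varepsilon = \nu(u\alpha) = \nu(u)$ lies in $\Q S \cap \wh S^\times = S^\times$, and its values are positive. Since $(1-w)\wh\Lambda = \wh\Lambda(1-w)$, we have $(1-w)u\alpha \in A \cap \wh\Lambda = \Lambda$. Writing this element as $s+ty$ and applying $\nu$ gives
\begin{equation} \label{eq:sum}
2-w-w^{-1} = \varepsilon^{-1}s\bar s + \varepsilon^{-1}t\bar t.
\end{equation}

For $\mu \in S$, let $\tau(\mu) = \frac1n\sum_z \mu(z)$. This is the coefficient of $1$ in the basis $1,x,\dots,x^{n-1}$, so $\ell(\mu) = \tau((1+w)\mu)$ is an integer. If $\mu \ne 0$ has non-negative real values, then
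\[ \ell(\mu) = \frac1n\sum_z \big(1+\operatorname{Re} w(z)\big)\mu(z) > 0. \]
So, if $s$ and $t$ are both non-zero, then $\ell$ is at least $2$ on the right hand side of \eqref{eq:sum}. On the left hand side it equals $\tau(1+w-w^{-1}-w^2)$, which is $1$ since $n > 4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noncanc}]
By Theorem \ref{thm:ideles}, $\Lambda\alpha$ is stably free for every $\alpha \in \wh A^1$, and it is free only if $u\alpha \in A^\times$ for some $u \in \wh\Lambda^\times$. We will choose $\alpha$ so that no such $u$ exists.

\textit{Suppose $n$ is odd.} Define $b,c \in \wh\Z$ by taking $(b,c) = (\frac35,\frac45)$ at all primes $p \ne 5$ and $(b,c) = (\frac{12}{13},\frac5{13})$ at $p=5$. Then $b^2+c^2=1$, $b\wh\Z = 3\wh\Z$ and $c\wh\Z = 20\wh\Z$. As $n \ge 7$ is odd, it divides neither $b$ nor $c$. Let $\alpha \in \wh A^1$ be $1$ in the commutative factor and $b+cy$ in all other factors. Since $1-w$ vanishes on the commutative factor, $(1-w)\alpha = (1-w)(b+cy) \in \wh\Lambda$.

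Suppose $u\alpha \in A^\times$, and write $u(b+cy) = s+ty$ with $s,t \in \wh S$. Then $(1-w)u\alpha = (1-w)(s+ty)$, so Lemma \ref{lemma:positive} shows that $1-w$ annihilates $s$ or $t$. As $\wh S = \wh\Z[w]/(w^n-1)$, this element is a multiple of $1+w+\cdots+w^{n-1}$, and its value at $w=1$ is divisible by $n$. On the other hand, setting $w=1$ is the projection to the commutative factor. There $u = u\alpha$ is a unit of $\Z[y] \cong \Z[i]$, and so is a power of $y$. The values of $s$ and $t$ at $w=1$ are therefore $\pm b$ and $\pm c$ in some order, which is a contradiction.

\textit{Suppose $n$ is even.} Write $n = 2^km$ with $m$ odd. The polynomial $(x^n+1)/(x^{2^k}+1)$ is congruent to $m$ modulo $x^{2^k}+1$. Hence $D = \Z_2[x]/(x^{2^k}+1)$ is a direct factor of $\wh S$, and $D \oplus Dy$ is a direct factor of $\wh\Lambda$. The ring $D$ is a discrete valuation ring in which $1-w$ is a non-zero non-unit. We claim that there are $b \in D^\times$ and $c \in D$ with
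\[ b\bar b + c\bar c = \nu(1-w). \]
If $k=1$, then $\nu(1-w) = 2$ in $D$ and we take $b=c=1$. If $k \ge 2$, let $\xi = x^{2^{k-2}}$, which is a primitive eighth root of unity in $D$. Since $-15$ is a square in $\Z_2^\times$, we can take
\[ b = 1+x-x^{-1}, \qquad c = (1+\xi-\xi^{-1})(2+\xi^2)/\sqrt{-15}. \]
Then $b\bar b = 3-x^2-x^{-2} = \nu(1-w)+1$ and $c\bar c = 3 \cdot 5/(-15) = -1$, as required.

Let $\alpha \in \wh A^1$ be $(1-w)^{-1}(b+cy)$ in the factor $\Q \otimes (D \oplus Dy)$ and $1$ in the complementary factor. Suppose $u\alpha \in A^\times$. Since $1-w$ is invertible in $\Q S$, Lemma \ref{lemma:positive} gives $u\alpha = s$ or $sy$ for some $s \in \Q S$. As $s\bar s = \nu(u)$ is a unit, $s$ has valuation zero in $\Q \otimes D$. So the first component of $\alpha$ lies in $D \oplus Dy$. This is a contradiction, since $(1-w)^{-1}b \notin D$.
\end{proof}

\section{Groups with periodic cohomology} \label{s:groups}

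We now show that every group $G$ with periodic cohomology is covered by one of the last two sections. We will use that each Sylow subgroup $G_p$ is cyclic or generalised quaternion \cite[VI.9]{Br82}.

The non-cyclic finite subgroups of $\HH^\times$ are the \textit{binary polyhedral groups} $Q_{4n}$ ($n \ge 2$), $\wt T$, $\wt O$ and $\wt I$. Their character tables give $m_{\HH} = \lfloor n/2 \rfloor$, $1$, $2$ and $2$ respectively. The Sylow $2$-subgroup is $C_4$ for $Q_{4n}$ with $n$ odd, and is generalised quaternion in all other cases.

\begin{prop} \label{prop:dichotomy}
Let $G$ have periodic cohomology. If $m_{\HH}(G) \le 2$, then $\Z G$ satisfies the hypotheses of Theorem \ref{thm:canc}. If $m_{\HH}(G) \ge 3$, then $G$ has a quotient $Q_{4n}$ with $n \ge 6$.
\end{prop}

This is close to results in \cite[Section 6]{Ni19}, and the following lemma has a counterpart in \cite[Section 2]{Ni20b}.

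\begin{lemma} \label{lemma:kernel}
Let $G$ have periodic cohomology and let $G/N$ be binary polyhedral. Then $G_2$ is cyclic or $|N|$ is odd. In both cases, $N$ is the only normal subgroup of $G$ of its order.
\end{lemma}

\begin{proof}
A proper quotient of a generalised quaternion $2$-group is generated by elements of order at most two, so it is neither $C_4$ nor generalised quaternion. This proves the first claim, and shows that $G_p$ is cyclic whenever $p$ divides $|N|$. For such $p$, the Sylow subgroup $N \cap G_p$ of $N$ is the only subgroup of $G_p$ of its order. These subgroups generate $N$, and the same applies to any normal subgroup of order $|N|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dichotomy}]
A quotient $Q_{4n}$ with $n \ge 6$ forces $m_{\HH}(G) \ge 3$. So we assume that there is no such quotient, and show that $m_{\HH}(G) \le 2$ and that Theorem \ref{thm:canc} applies. The image of $G$ in any factor $\HH$ of $\R G$ is binary polyhedral. If $G$ has no binary polyhedral quotient, we can therefore take $B=0$. Otherwise let $H = G/N$ be one. We claim that $N$ is unique.

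If $G_2$ is not cyclic, then $|N|$ is odd and $H$ is one of $Q_8$, $Q_{16}$, $\wt T$, $\wt O$, $\wt I$. None of these has a non-trivial normal subgroup of odd order, so $N$ is the largest normal subgroup of $G$ of odd order. If $G_2$ is cyclic, then $H$ is $Q_{12}$ or $Q_{20}$, and each arises from at most one $N$ by Lemma \ref{lemma:kernel}. Suppose both arise. The image of $G$ in $Q_{12} \times Q_{20}$ is generated by $C_3 \times C_5$ and the image of a generator of $G_2$. Both coordinates of the latter have order four, so it inverts $C_3 \times C_5$. This gives a quotient $Q_{60}$, which was excluded.

It follows that $m_{\HH}(G) = m_{\HH}(H) \le 2$. We can embed $H$ in $\HH^\times$ so that it contains $Q_{4n} = \langle \zeta,j \rangle$, where either $H = Q_{4n}$, or $n = 2,4,5$ for $H = \wt T,\wt O,\wt I$ respectively. In each case the traces of the elements of $H$ generate $K = \Q(\zeta+\zeta^{-1})$, so the $\Q$-span of $H$ is $B_n$. Thus $\Q G = B_n \times C$, and the image of $\Z G$ in $B_n$ contains $Q_{4n}$. The factor $B_n$ accounts for $[K:\Q] = m_{\HH}(H)$ copies of $\HH$ in $\R G$, so $C$ has no totally definite quaternion factor.
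\end{proof}

To apply Theorem \ref{thm:noncanc} to complexes, we need one further fact.

\begin{prop} \label{prop:stablyfree}
Let $G$ have $4$-periodic cohomology and a quotient $H = G/N = Q_{4n}$ with $n \ge 2$. For all $X \in \D(G)$, we have $\Lambda_n \otimes_{\Z G} P(X) \cong \Lambda_n \otimes_{\Z G} \pi_2(X)$, and this module is stably free.
\end{prop}

\begin{proof}
The isomorphism follows from \eqref{eq:P}, since $\iota_X(1) \in \Sigma P(X)$ and $\Sigma$ maps to zero in $\Lambda_n$. By Theorem \ref{thm:top}, it now suffices to prove stable freeness for a single $X$.

This is easy if $G$ acts freely and linearly on $S^3$. The complement of an open ball in $S^3/G$ is homotopy equivalent to a finite $2$-complex $X$. Its universal cover is $S^3$ with $|G|$ balls removed, so $\pi_2(X) \cong \Z G/(\Sigma)$ and $\Lambda_n \otimes_{\Z G} \pi_2(X) \cong \Lambda_n$. In particular, the proposition holds when $G=H$.

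\textit{Suppose $n$ is odd.} By Lemma \ref{lemma:kernel}, all Sylow subgroups of $G$ are cyclic. The H\"{o}lder--Burnside--Zassenhaus theorem \cite[10.1.10]{Ro96} gives $G = \langle u \rangle \rtimes \langle v \rangle$ with $vuv^{-1} = u^r$, where $u$ has odd order $a$, $v$ has order $b$, and $\gcd(a,b(r-1)) = 1$. Here $4 \mid b$. The class $g$ restricts to a $v$-invariant generator of $H^4(\langle u \rangle;\Z) \cong \Z/a$, and conjugation by $v$ acts on this group by $r^2$. Hence $r^2 \equiv 1$, and so $r \equiv -1 \bmod a$. The subgroup $\langle u,v^2 \rangle$ is therefore cyclic of index two, and it contains every element of prime order since $4 \mid b$. Inducing a faithful character of this subgroup gives a representation $G \to U(2)$ in which no element of prime order has eigenvalue $1$. So $G$ acts freely and linearly on $S^3$.

\textit{Suppose $n$ is even.} Then $G_2$ is not cyclic, so $|N|$ is odd. For $i>0$, the $p$-part of $H_i(N)$ is a quotient of the homology of a cyclic Sylow $p$-subgroup. Hence $H_i(N)$ is cyclic of odd order.

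Let $X$ be a finite $2$-complex with fundamental group $G$, and attach $k$ further $2$-cells to obtain $Y$ with fundamental group $H$. The preimage of $X$ in $\wt Y$ is $X_N = \wt X/N$. The Hopf sequence of $X_N$ \cite[II.5, VII.7]{Br82} and the sequence of the pair $(\wt Y,X_N)$ are
\begin{gather*}
0 \to H_3(N) \to \Z H \otimes_{\Z G} \pi_2(X) \to H_2(X_N) \to H_2(N) \to 0, \\
0 \to H_2(X_N) \to \pi_2(Y) \to \Z H^k \to H_1(N) \to 0.
\end{gather*}
They combine to give a complex of $\Z H$ modules
\[ E = (0 \to \Z H \otimes_{\Z G} \pi_2(X) \to \pi_2(Y) \to \Z H^k \to 0) \]
whose homology groups are cyclic of odd order. These groups have abelian automorphism groups, so $y^2 = x^n \in [H,H]$ acts trivially on them.

We claim that $\Lambda_n \otimes_{\Z H} E$ is exact. After localising at $2$, this holds because $E$ becomes exact, and so split exact. After inverting $2$, tensoring with $\Lambda_n$ is the exact functor which takes the $(-1)$-eigenspace of $y^2$, and this kills the homology of $E$. Hence
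\[ (\Lambda_n \otimes_{\Z G} \pi_2(X)) \oplus \Lambda_n^k \cong \Lambda_n \otimes_{\Z H} \pi_2(Y), \]
and the right hand side is stably free by the case $G=H$.
\end{proof}

\section{Cancellation over groups with periodic cohomology}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $m_{\HH}(G) \le 2$, apply Proposition \ref{prop:dichotomy} and Theorem \ref{thm:canc}. Otherwise $\Z G$ surjects onto $\Lambda_n$ for some $n \ge 6$. By Lemma \ref{lemma:lift} (ii), the module in Theorem \ref{thm:noncanc} lifts to a stably free $\Z G$ module, which cannot be free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose $m_{\HH}(G) \le 2$, and let $X,Y \in \D(G)$ have the same Euler characteristic. By Theorem \ref{thm:top}, $P(X)$ and $P(Y)$ are stably isomorphic of equal rank. They are isomorphic by Theorem \ref{thm:B}, so $X$ and $Y$ are polarised homotopy equivalent. This proves (iii) $\Rightarrow$ (i), and (i) $\Rightarrow$ (ii) is clear.

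Now suppose $m_{\HH}(G) \ge 3$. By Proposition \ref{prop:dichotomy}, there is a quotient $G/N = Q_{4n}$ with $n \ge 6$. The stable class in Theorem \ref{thm:top} contains a module of rank one by Theorem \ref{thm:ideles} (ii), and this module becomes stably free over $\Lambda_n$ by Proposition \ref{prop:stablyfree}. By Lemma \ref{lemma:lift} (ii) and Theorem \ref{thm:top}, every stably free $\Lambda_n$ module of rank one is therefore isomorphic to
\[ L(X) = \Lambda_n \otimes_{\Z G} \pi_2(X) \cong \Lambda_n \otimes_{\Z G} P(X) \]
for some $X \in \D(G)$ with $\chi(X)=1$. By Theorem \ref{thm:noncanc}, we can choose $X$ and $Y$ with $\chi(X) = \chi(Y) = 1$ such that $L(X)$ is free and $L(Y)$ is not.

A homotopy equivalence $X \to Y$ would induce some $\theta \in \Aut(G)$ and a $\theta$-semilinear isomorphism $\pi_2(X) \to \pi_2(Y)$. By Lemma \ref{lemma:kernel}, $\theta$ preserves $N$. The induced automorphism of $Q_{4n}$ fixes its only involution $y^2$, so $\theta$ descends to an automorphism of $\Lambda_n$. We would obtain a semilinear isomorphism $L(X) \to L(Y)$, which is impossible since such a map takes a basis to a basis. Hence (ii) fails, and this proves (ii) $\Rightarrow$ (iii).
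\end{proof}

\end{document}
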